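\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dx}{\,dx}
\let\e=\varepsilon
\let\O=\Omega
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ambrosio-Tortorelli functionals of arbitrary order]{Edge-penalization of arbitrary order in\\ the Ambrosio-Tortorelli functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ambrosio-Tortorelli functionals whose edge variable is penalized by an arbitrary elliptic operator with constant coefficients, of any order $k$ and with no boundary conditions. We prove that they $\Gamma$-converge, and that the limit is the Mumford-Shah functional whenever the symbol is isotropic.

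The surface constant turns out to depend on the residual stiffness $\eta_\e\ll\e$. For monotone isotropic symbols, polyharmonic ones included, we find all $\eta_\e\ll\e$ for which the limit is a Mumford-Shah functional. They form $\lceil k/2\rceil$ regimes, with distinct explicit constants. For every isotropic second-order symbol the one-dimensional profile is optimal if $\e^2\ll\eta_\e\ll\e$, while for $\eta_\e\ll\e^2$ it can be beaten by an arbitrarily large factor.

\vspace{3pt}\noindent{\bf Keywords}: Ambrosio-Tortorelli approximation, $\Gamma$-convergence, higher-order singular perturbations, symmetry breaking.

\vspace{3pt}\noindent{\it Mathematics Subject Classification:} 49J45, 49Q20, 68U10.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In the segmentation model of Mumford and Shah \cite{MS}, the edges of an image are the jump set $S_u$ of a function $u$ with small energy
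$$
\alpha\int_\O|\nabla u|^2\dx+\beta\,\HH^{n-1}(S_u).
$$
Ambrosio and Tortorelli \cite{AT} approximated this energy, in the sense of $\Gamma$-convergence, by
$$
\alpha\int_\O(v^2+\eta_\e)|\nabla u|^2\dx+\frac\beta2\int_\O\Big(\frac{(v-1)^2}{\e}+\e|\nabla v|^2\Big)\dx .
$$
The edge variable $v$ is small near $S_u$. The residual stiffness $\eta_\e\ll\e$ makes the problem coercive and has no effect on the limit.

Burger, Esposito, and Zeppieri \cite{BEZ} proved that the approximation remains valid, with $\beta/(2\sqrt2)$ in place of $\beta/2$, if $\e|\nabla v|^2$ is replaced by $\e^3|\nabla^2v|^2$ or by $\e^3|\Delta v|^2$. For the Laplacian they require $\partial\O\in C^2$ and $v=1$ on $\partial\O$. Bach \cite{Ba} extended the Hessian model to Finsler metrics, and Esposito \cite{E} treated bulk energies with linear growth. In linearized elasticity, Negri \cite{N} proved $\Gamma$-convergence for the penalization $2\e|\nabla v|^2+\e^3|\Delta v|^2$ of \cite{BHLV}, with $0\le v\le1$ and no boundary conditions; see \cite{GMNPR} for a linear potential. These results concern derivatives of order two and rest on a one-dimensional optimal profile. Arbitrary orders have been studied for double-well energies \cite{BGK,BDS,BDT} and for perturbations acting on $u$ itself \cite{S}, but to our knowledge not for the edge variable.

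Here we consider
$$
\F_\e(u,v)=\alpha\int_\O(v^2+\eta_\e)|\nabla u|^2\dx+\frac1\e\int_\O|P(\e\partial)(1-v)|^2\dx
$$
on a Lipschitz domain, without boundary conditions. The vector-valued operator $P(\partial)$ is any elliptic operator of order $k\ge1$ with constant coefficients which has a nonzero multiple of the identity among its components. Examples are $(1,\Delta)$, $(1,\nabla\Delta)$, $(1,\Delta^2)$, and $(1,\nabla^k)$. We obtain three results.

First, if $0\le\eta_\e\ll\e^2$, then $\F_\e$ $\Gamma$-converges for \emph{every} such $P$, with a surface density given by a cell formula. If the symbol is isotropic, that is $|P(i\xi)|^2=p(|\xi|)$, the limit is a Mumford-Shah functional (Theorem \ref{t:general}). Any positive even polynomial $p$ of degree $2k$ is allowed.

Second, when $p$ is nondecreasing on $[0,\infty)$, we determine exactly which sequences $\eta_\e\ll\e$ lead to a Mumford-Shah functional, and with which constant (Theorem \ref{t:monotone}). For $p(s)=1+s^{2k}$ and $\eta_\e=0$ the constant is $2k\sin\frac{\pi}{2k}$. It jumps $\lceil k/2\rceil-1$ times as $\eta_\e$ increases, at $\e^{4/3},\e^{8/7},\e^{12/11},\dots$ For instance, the penalization $\e^{-1}(v-1)^2+\e^5|\nabla\Delta v|^2$ produces
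$$
3\,\HH^{n-1}(S_u)\ \text{ if }\ \eta_\e\ll\e^{4/3},\qquad 4\,\HH^{n-1}(S_u)\ \text{ if }\ \e^{4/3}\ll\eta_\e\ll\e .
$$
The case $p(s)=1+s^4$ contains the $\Gamma$-convergence theorems of \cite{BEZ}.

Third, one may ask whether the constant of an isotropic model is always given by a one-dimensional profile. The answer is negative already at order two. Up to scaling, the symbols are then $p(s)=1+2qs^2+s^4$ with $q>-1$; negative $q$ corresponds to a negative gradient term, as in the double-well models of \cite{CDMFL,CSZ}. If $\e^2\ll\eta_\e\ll\e$, the constant is the one-dimensional value $2\sqrt{2+2q}$ for all $q>-1$. If $\eta_\e\ll\e^2$, it is $o(\sqrt{1+q})$ as $q\to-1$ (Theorem \ref{t:second}). In particular the exponent $2$ in the first result is sharp.

The main difficulty is the lower bound for general $P$, where slicing is not sharp and $v$ cannot be truncated. The blow-up method of Fonseca and M\"uller \cite{FM} only shows that the set where $v$ is small separates the two sides of a jump up to holes of small area. We close these holes at a small cost in $W^{k,2}$ (Theorem \ref{t:holes}). The proof uses a Poincar\'e inequality at a scale selected by pigeonholing, and the positive majorants familiar from the theory of Bessel potentials \cite{AH}. The thresholds for $\eta_\e$ come from the order of vanishing that the residual stiffness forces on $v$. For $k=2$ we calibrate the one-dimensional profile with the vector field of Rellich's identity, and we construct better competitors from plane waves.

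We do not identify the limit at the thresholds themselves, nor for general $P$ when $\eta_\e$ is not $o(\e^2)$.

\section{Notation and preliminaries}

\noindent Let $n\ge2$, $\alpha>0$, and let $\O\subset\R^n$ be a bounded open set with Lipschitz boundary. The parameter $\e$ runs through a sequence decreasing to $0$, and $a_\e\ll b_\e$ means $a_\e/b_\e\to0$. We always assume $0\le\eta_\e\ll\e$. By $Q^\nu$ we denote an open unit cube centred at $0$ with two faces orthogonal to $\nu\in\mathbb S^{n-1}$, and by $A_r$ the open $r$-neighbourhood of a set $A$. The positive constants $c,C$ may change from line to line.

For $SBV$ functions we follow \cite{AFP}. The space $GSBV^2(\O)$ consists of those $u\in L^1(\O)$ whose truncations $u^M=(u\wedge M)\vee(-M)$ are in $SBV(\O)$ and for which $\nabla u\in L^2$ and $\HH^{n-1}(S_u)<\infty$.

Let $P=(P_0,\dots,P_m)$ be a vector of real polynomials on $\R^n$ of degree at most $k$, where $k\ge1$. We assume that
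\begin{equation}\label{ell}
P_0\text{ is a nonzero constant},\qquad |P(i\xi)|^2\ge c(1+|\xi|^2)^k\quad\text{for all }\xi\in\R^n,
\end{equation}
and we set $\GG_\e(w,A):=\e^{-1}\int_A|P(\e\partial)w|^2\dx$. By Plancherel's theorem, for $w\in W^{k,2}(\R^n)$,
\begin{equation}\label{equiv}
c\,\GG_\e(w,\R^n)\le\sum_{j=0}^k\e^{2j-1}\int_{\R^n}|\nabla^jw|^2\dx\le C\,\GG_\e(w,\R^n).
\end{equation}
We call $P$ \emph{isotropic} if $|P(i\xi)|^2=p(|\xi|)$ for an even polynomial $p$. Every positive even $p$ of degree $2k$ occurs. Indeed, by the classical representation of polynomials nonnegative on a half-line, $p(s)=\min p+a(s^2)^2+s^2b(s^2)^2$, and we may take $P(\partial)=(\sqrt{\min p},\,a(-\Delta),\,\nabla b(-\Delta))$.

On $L^1(\O)\times L^1(\O)$ we define
$$
\F_\e(u,v):=\alpha\int_\O(v^2+\eta_\e)|\nabla u|^2\dx+\GG_\e(1-v,\O)\quad\text{if }(u,v)\in W^{1,2}(\O)\times W^{k,2}_{\rm loc}(\O)
$$
and, for an even Borel function $\psi\ge0$ on $\mathbb S^{n-1}$,
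$$
\MS_\psi(u,v):=\alpha\int_\O|\nabla u|^2\dx+\int_{S_u}\psi(\nu_u)\,d\HH^{n-1}\quad\text{if }u\in GSBV^2(\O),\ v=1\text{ a.e.}
$$
Both functionals are $+\infty$ otherwise. A constant $\psi$ gives a Mumford-Shah functional. All $\Gamma$-limits refer to the topology of $L^1(\O)\times L^1(\O)$.

The following interior estimate makes boundary conditions unnecessary. Cut-off arguments for the Laplacian appear in \cite{BEZ,N}.

\begin{lemma}\label{l:loc}
Let $A\subset\subset B$ be open sets. There exist $\zeta\in C_c^\infty(B;[0,1])$ with $\zeta=1$ on $A$, and $C,\e_0>0$, such that
$$
\GG_\e(\zeta w,\R^n)\le(1+C\e)\,\GG_\e(w,B)\qquad\text{for all }\e\le\e_0,\ w\in W^{k,2}_{\rm loc}(B).
$$
\end{lemma}

\begin{proof}
Take $\zeta=\chi^k$, where $\chi\in C_c^\infty(B;[0,1])$ equals $1$ on $A$. Put $X_j=\e^j\|\chi^j\nabla^jw\|_{L^2(B)}$, $X=\sum_{j<k}X_j$, and $Y^2=\e\,\GG_\e(w,B)$. We may assume $Y<\infty$, and $X_0\le CY$ by \eqref{ell}. The Leibniz rule gives
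\begin{equation}\label{comm}
\|(\e\partial)^\beta(\zeta w)-\zeta(\e\partial)^\beta w\|_{L^2}\le C\e X\qquad\text{for }|\beta|\le k .
\end{equation}
Together with \eqref{equiv}, this yields $X_k\le CY+C\e X$. Integration by parts gives $X_j^2\le CX_{j-1}(X_{j+1}+\e X_j)$ for $0<j<k$. By Young's inequality and induction on $j$ we get $X_j\le\delta X_{j+1}+C_\delta X_0$ for every $\delta>0$, and so $X\le C(X_0+X_k)$. Hence $X\le CY$ for small $\e$, and the claim follows from \eqref{comm}.
\end{proof}

\begin{lemma}\label{l:comp}
Assume that $\F_\e(u_\e,v_\e)$ and $\|u_\e\|_{L^1}$ are bounded. Then $v_\e\to1$ in $L^2(\O)$ and, along a subsequence, $u_\e$ converges in measure to some $u\in GSBV^2(\O)$ with
$$
\int_\O|\nabla u|^2\dx\le\liminf_{\e\to0}\int_\O v_\e^2|\nabla u_\e|^2\dx .
$$
\end{lemma}

\begin{proof}
Let $w_\e=1-v_\e$; then $\|w_\e\|_{L^2}^2\le C\e$. Fix an open set $A\subset\subset\O$ and $\delta\in(0,\frac12)$. By Lemma \ref{l:loc} and \eqref{equiv}, $\int_A|w_\e||\nabla w_\e|\dx\le C$ for small $\e$, with $C$ independent of $A$. The coarea formula provides $t_\e\in(\delta,2\delta)$ such that $E_\e=\{w_\e<t_\e\}$ has perimeter at most $C\delta^{-2}$ in $A$. Moreover $|\O\setminus E_\e|\to0$, and $v_\e\ge1-2\delta$ on $E_\e$.

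We apply Ambrosio's compactness and lower semicontinuity theorem \cite[Theorems 4.7 and 4.8]{AFP} to $u_\e^M\chi_{E_\e}$. A subsequence converges in $L^1(A)$ to an $SBV$ function. Its jump set has measure at most $C\delta^{-2}$, and its Dirichlet integral is at most $(1-2\delta)^{-2}\liminf\int_\O v_\e^2|\nabla u_\e|^2\dx$. These bounds do not depend on $A$ or $M$. A diagonal argument and the $L^1$ bound give $u\in GSBV^2(\O)$, and the inequality follows as $\delta\to0$.
\end{proof}

We call $(u,S)$ a \emph{polyhedral pair} if $S\subset\O$ is a finite union of closed $(n-1)$-simplices and $u\in W^{1,\infty}(\O\setminus S)$.

\begin{lemma}\label{l:dens}
Let $\psi\colon\mathbb S^{n-1}\to[0,\infty)$ be even and upper semicontinuous, and let $u\in GSBV^2(\O)\cap L^\infty(\O)$. There are polyhedral pairs $(u_j,S_j)$ such that $u_j\to u$ and $\nabla u_j\to\nabla u$ in $L^2$, and
$$
\limsup_{j\to\infty}\int_{S_j}\psi(\nu_{S_j})\,d\HH^{n-1}\le\int_{S_u}\psi(\nu_u)\,d\HH^{n-1}.
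$$
\end{lemma}

\begin{proof}
Extend $u$ by local reflections to a bounded $GSBV^2$ function on a ball $B\supset\supset\O$, with $\HH^{n-1}(S_u\cap\partial\O)=0$. The theorem of Cortesani and Toader \cite[Theorem 3.1]{CT} gives finite unions of simplices $S_j$ and equibounded $u_j\in W^{1,\infty}(B\setminus S_j)$ with the stated convergences, the surface integrals being taken over $S_j\cap\overline\O$. It remains to move $S_j$ away from $\partial\O$, for fixed $j$.

By the coarea formula on $\partial\O$, after an arbitrarily small translation the compact set $K=S_j\cap\partial\O$ has finite $\HH^{n-2}$ measure. It therefore has zero $W^{1,2}$-capacity \cite[Section 5.1]{AH}. So there are smooth functions $0\le\zeta\le1$ that vanish near $K$ and are arbitrarily close to $1$ in $W^{1,2}(B)$. Replace $u_j$ by $\zeta u_j$. The set $S_j\cap\overline\O\cap\operatorname{supp}\zeta$ is compact in $\O$. Subdivide $S_j$ finely and keep only the simplices that meet it.
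\end{proof}

\section{Optimal profile problems}

\subsection{The one-dimensional problems}
Let $P$ be isotropic and $L:=\lceil k/2\rceil$. For $W\in W^{k,2}(\R)$ set $I(W):=\frac1{2\pi}\int_\R p|\widehat W|^2\,ds$, where $\widehat W(s)=\int_\R W(t)e^{-ist}\,dt$. For $1\le l\le L$ let
\begin{equation}\label{ml}
\mm_l:=\min\big\{I(W)\colon W(0)=1,\ W^{(2a)}(0)=0\text{ for }1\le a<l\big\}.
\end{equation}
We also set
$$
\gamma_l:=\frac{4l}{4l-1}\quad\text{for }1\le l<L,\qquad\gamma_L:=1 .
$$

\begin{proposition}\label{p:ml}
The minimizer in \eqref{ml} is unique and even, and $\mm_1<\dots<\mm_L$. We have $\mm_l=(H^{-1})_{00}$, where $H$ is the $l\times l$ matrix
$$
H_{ab}=\frac1{2\pi}\int_\R\frac{s^{2a+2b}}{p(s)}\,ds,\qquad0\le a,b<l .
$$
In particular, if $p(s)=1+s^{2k}$, then
\begin{equation}\label{prod}
\mm_l=2k\sin\frac\pi{2k}\ \prod_{a=1}^{l-1}\frac{\sin^2\frac{(2a+1)\pi}{2k}}{\sin^2\frac{a\pi}{k}} .
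\end{equation}
\end{proposition}

\begin{proof}
The constraints read $\frac1{2\pi}\int s^{2a}\widehat W\,ds=\delta_{a0}$ for $0\le a<l$. They are continuous for the Hilbert norm $I^{1/2}$, because $2l-2\le k-1$. The element of least norm is therefore $\widehat W=r(s^2)/p(s)$, where $r$ is the polynomial of degree less than $l$ whose coefficients form the first column of $H^{-1}$. This gives the formula for $\mm_l$.

If $\mm_l=\mm_{l+1}$, then by uniqueness this $\widehat W$ is orthogonal to $s^2,\dots,s^{2l}$. Then $\int s^2r(s^2)^2/p\,ds=0$, which is absurd.

For $p=1+s^{2k}$ we have $H_{ab}=(2k\sin(x_a+x_b))^{-1}$ with $x_a=(4a+1)\pi/(4k)$. Now \eqref{prod} follows from Cramer's rule and Cauchy's determinant
\[
\det\Big(\frac1{\sin(x_a+x_b)}\Big)=\frac{\prod_{a<b}\sin^2(x_a-x_b)}{\prod_{a,b}\sin(x_a+x_b)} .\qedhere
\]
\end{proof}

The next lemma shows how the residual stiffness enforces the constraints in \eqref{ml}.

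\begin{lemma}\label{l:1d}
Let $(W_i)$ be bounded in $W^{k,2}(\R)$, let $0\le\eta_i\to0$, and set
$$
V_i:=1-W_i,\qquad R_i:=\int_{\{|V_i|<1/2\}}\frac{dt}{V_i^2+\eta_i}.
$$
Assume either that $l=1$ and $R_i\to\infty$, or that $2\le l\le L$, $\eta_i>0$ and $\eta_i^{1/\gamma_{l-1}}R_i\to\infty$. Then $\liminf_iI(W_i)\ge\mm_l$.
\end{lemma}

\begin{proof}
Let $j=2l-2\le k-1$. It suffices to find $t_i$ with $\max_{0\le a\le j}|V_i^{(a)}(t_i)|\to0$, since every weak limit of $W_i(t_i+\cdot)$ is then a competitor in \eqref{ml}.

Suppose instead that, along a subsequence, $\max_{a\le j}|V_i^{(a)}|\ge\delta>0$ on $\R$. These derivatives are uniformly H\"older continuous. So we can divide $\R$ into intervals of a fixed length, on each of which $W_i$ oscillates by at most $1/4$ and $|V_i^{(a)}|\ge\delta/2$ for some $a\le j$. By the $L^2$ bound, only a bounded number of these intervals meet $\{|V_i|\le1/2\}$. If $j=0$, then $R_i$ is bounded, a contradiction.

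Let $j>0$. We use the sublevel set estimate (see \cite{CCW}): if $f\in C^a$ satisfies $|f^{(a)}|\ge\delta$ on an interval and $a\ge1$, then $|\{|f|\le s\}|\le C_a(s/\delta)^{1/a}$ there. It gives $|\{|V_i|\le s\}|\le Cs^{1/j}$ for $s\le1/2$. Summing over the levels $s=2^b\sqrt{\eta_i}$, $b\ge0$, we obtain
$$
R_i\le C\eta_i^{-1+1/(2j)}=C\eta_i^{-1/\gamma_{l-1}},
$$
again a contradiction.
\end{proof}

\subsection{The $n$-dimensional problem}
We return to general $P$. A \emph{cell} with axis $\nu$ is a cylinder $X=\R^n/(T\Z e_1+\dots+T\Z e_{n-1})$, where $T>0$ and $e_1,\dots,e_{n-1},\nu$ are orthonormal. We identify functions and sets on $X$ with periodic ones on $\R^n$, and write
$$
\langle f\rangle:=T^{1-n}\int_Xf\dx,\qquad g(w):=\langle|P(\partial)w|^2\rangle .
$$
By Plancherel's theorem, $g$ depends on $P$ only through $|P(i\xi)|^2$, and $g(w)$ is comparable to $\sum_{j\le k}\langle|\nabla^jw|^2\rangle$ on $W^{k,2}(X)$, uniformly in $X$.

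A set \emph{separates} $X$ if it meets every continuous path along which $x\cdot\nu$ goes from $-\infty$ to $+\infty$. A \emph{barrier} is a function $w\in C_c^\infty(X)$ such that $\{w\ge1\}$, or equivalently $\{w=1\}$, separates $X$. We define
\begin{equation}\label{phi}
\varphi(\nu):=\inf\{g(w)\colon w\text{ is a barrier on a cell with axis }\nu\}.
\end{equation}
The function $\varphi$ is even and bounded. It is bounded away from zero, because $\langle w^2+|\partial_\nu w|^2\rangle\ge2$ for every barrier. By rotating barriers we see that $\varphi$ is upper semicontinuous, and that it is constant if $P$ is isotropic.

A \emph{transition} is a function $U\in W^{1,2}_{\rm loc}(X;[0,1])$ which, for some $R$, equals $0$ on $\{x\cdot\nu\le-R\}$ and $1$ on $\{x\cdot\nu\ge R\}$.

\begin{theorem}\label{t:holes}
For every $\delta>0$ there is $C_\delta$ with the following property. For every cell $X$ with axis $\nu$, every $w\in W^{k,2}(X)$ with compact support, and every transition $U$,
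$$
\varphi(\nu)\le(1+\delta)\,g(w)+C_\delta\,\langle|1-w||\nabla U|\rangle .
$$
\end{theorem}

\begin{proof}
By mollification we may assume that $w$ and $U$ are smooth. Put $v=1-w$ and $\lambda=\langle|v||\nabla U|\rangle$. By the coarea formula and Sard's theorem, there is a smooth set $E=\{U>t\}$, $0<t<1$, such that the measure $\mu=|v|\,\HH^{n-1}\llcorner\partial E$ satisfies $T^{1-n}\mu(X)\le\lambda$. Fix an integer $N\ge2$ and a mollifier $\rho\ge0$ supported in the unit ball and positive on $\{|x|\le1/2\}$. Let $\rho_\tau=\tau^{-n}\rho(\cdot/\tau)$.

\smallskip
\textit{Step 1: choice of a scale}. We first find $f\ge|\nabla w|$ with $\|f\|_{W^{k-1,2}(X)}\le C\|w\|_{W^{k,2}(X)}$. For $k=1$ take $f=|\nabla w|$. For $k\ge2$ take
$$
f=(1-\Delta)^{-\frac{k-1}2}\big|(1-\Delta)^{\frac{k-1}2}\nabla w\big| .
$$
This majorizes $|\nabla w|$ because $(1-\Delta)^{-(k-1)/2}$ is the convolution with a positive integrable kernel, the Bessel kernel \cite[Section 1.2]{AH}.

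Since $\widehat\rho$ decays rapidly, the sum of $\tau^2(1+|\xi|^2)|\widehat\rho(2\tau\xi)|^2$ over $\tau=2^{-1},2^{-2},\dots$ is bounded uniformly in $\xi$. Hence $\sum_\tau g(\tau f*\rho_{2\tau})\le Cg(w)$, and we can fix $\tau\in\{2^{-1},\dots,2^{-N}\}$ with
\begin{equation}\label{pigeon}
g(\tau f*\rho_{2\tau})\le\frac CN\,g(w).
\end{equation}

\textit{Step 2: a separating set}. Let $\Sigma$ be the set of those $x$ for which $E$ occupies exactly half of the ball $B(x,\tau)\subset\R^n$. It is compact in $X$ and, by continuity, it separates $X$.

Let $x\in\Sigma$ and $B=B(x,\tau)$. Put $a=v*\rho_\tau(x)$ and $b=\fint_Bv\chi_E$. We apply the Poincar\'e inequality to $v$ and to the $BV$ function $v\chi_E$, and get
$$
\frac{|a|}2\le\fint_B|a\chi_E-b|\le\fint_B|a-v|+\fint_B|v\chi_E-b|\le C\tau\fint_B|\nabla v|+C\tau^{1-n}\mu(B).
$$
Also $\fint_B|\nabla v|\le Cf*\rho_{2\tau}(x)$. So, for a constant $C_0$ depending only on $n$ and $\rho$, the smooth function
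$$
w_1:=w*\rho_\tau+C_0\,\tau f*\rho_{2\tau}
$$
satisfies
\begin{equation}\label{w1}
w_1(x)\ge1-C_0\tau^{1-n}\mu(B(x,\tau))\qquad\text{for }x\in\Sigma .
\end{equation}
By Jensen's inequality and \eqref{pigeon}, $g(w_1)^{1/2}\le(1+CN^{-1/2})g(w)^{1/2}$.

\smallskip
\textit{Step 3: closing the holes}. Let $D=\{x\colon C_0\tau^{1-n}\mu(B(x,\tau))>1/N\}$. Every $x$ in the neighbourhood $D_{2N}$ satisfies $\mu(B(x,2N+1))\ge\tau^{n-1}/(C_0N)$. Since $\tau\ge2^{-N}$, Fubini's theorem gives $\langle\chi_{D_{2N}}\rangle\le C_N\lambda$.

The function $\vartheta=\chi_{D_N}*\rho_N$ equals $1$ on $D$, vanishes outside $D_{2N}$, and satisfies $|\nabla^j\vartheta|\le CN^{-j}$ for $j\le k$. Set $w_2:=(1-\vartheta)w_1+\vartheta$. Then $w_2\ge1-1/N$ on $\Sigma$ by \eqref{w1}, and the Leibniz rule gives
$$
g(w_2)^{1/2}\le(1+C/N)\,g(w_1)^{1/2}+C_N\lambda^{1/2}.
$$
Cutting off $(1-1/N)^{-1}w_2$ where $|x\cdot\nu|$ is large, we obtain barriers that converge to it in $W^{k,2}(X)$. Therefore
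$$
\varphi(\nu)^{1/2}\le(1+CN^{-1/2})\,g(w)^{1/2}+C_N\lambda^{1/2},
$$
and it remains to take $N$ large.
\end{proof}

\section{The general model}

\noindent In this section $P$ is only assumed to satisfy \eqref{ell}. We first reduce each of the two $\Gamma$-convergence inequalities to a statement on a cube or a cell. These reductions hold for all $\eta_\e\ll\e$ and are used again in the next sections.

\subsection{The lower bound}

\begin{definition}
A \emph{blow-up sequence} with axis $\nu$ consists of a subsequence $(\e_i)$, positive numbers $\sigma_i\to0$ and $d_i\to0$ with $\sigma_id_i=O(\e_i)$, and functions $u_i\in W^{1,2}(Q^\nu;[0,1])$ and $w_i\in W^{k,2}(Q^\nu)$, such that
$$
u_i\to\chi_{\{x\cdot\nu>0\}}\ \text{ in }L^1(Q^\nu),\qquad\int_{Q^\nu}\big((1-w_i)^2+\eta_{\e_i}\big)|\nabla u_i|^2\dx\le d_i,
$$
and $\GG_{\sigma_i}(w_i,Q^\nu)$ has a finite limit. We call this limit its \emph{energy}.
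\end{definition}

\begin{proposition}\label{p:blow}
Assume that, for every $\nu$, all blow-up sequences with axis $\nu$ have energy at least $\psi(\nu)$. Then $\Gamma\text{-}\liminf\F_\e\ge\MS_\psi$.
\end{proposition}

\begin{proof}
Let $(u_\e,v_\e)\to(u,v)$. We may assume that $\F_\e(u_\e,v_\e)$ is bounded and convergent. By Lemma \ref{l:comp}, $v=1$, $u\in GSBV^2(\O)$, and it suffices to bound $\liminf\GG_\e(1-v_\e,\O)$ from below by the surface term. By truncation and monotone convergence we may assume that $u$ is bounded.

Along a subsequence, $\e^{-1}|P(\e\partial)(1-v_\e)|^2$ and $(v_\e^2+\eta_\e)|\nabla u_\e|^2$ converge weakly$^*$ to finite measures $\mu$ and $\mu'$ on $\O$. Let $\mu_J$ and $\mu_J'$ be their densities with respect to $\HH^{n-1}\llcorner S_u$. By the Besicovitch derivation theorem and the rectifiability of $S_u$, $\HH^{n-1}$-a.e.\ $x_0\in S_u$ is a jump point, with traces $u^\pm$ and normal $\nu$, at which
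$$
\varrho^{1-n}\mu(x_0+\varrho Q^\nu)\to\mu_J(x_0)<\infty,\qquad\varrho^{1-n}\mu'(x_0+\varrho Q^\nu)\to\mu'_J(x_0)<\infty
$$
as $\varrho\to0$. Take $\varrho_i\to0$ such that the boundaries of these cubes are null for $\mu+\mu'$. Then take $\e_i\to0$ fast enough, and set $\sigma_i=\e_i/\varrho_i$,
$$
w_i(x)=1-v_{\e_i}(x_0+\varrho_ix),\qquad u_i(x)=0\vee\frac{u_{\e_i}(x_0+\varrho_ix)-u^-}{u^+-u^-}\wedge1 .
$$
A change of variables shows that this is a blow-up sequence with
\begin{equation}\label{blow}
\text{energy }\mu_J(x_0),\qquad\sigma_id_i=\frac{\mu'_J(x_0)+1}{|u^+-u^-|^2}\,\e_i .
\end{equation}
Thus $\mu_J\ge\psi(\nu_u)$ a.e.\ on $S_u$. We conclude because $\liminf\GG_\e(1-v_\e,\O)\ge\mu(\O)$.
\end{proof}

\begin{proposition}\label{p:lower}
Every blow-up sequence with axis $\nu$ has energy at least $\varphi(\nu)$.
\end{proposition}

\begin{proof}
Write $Q=Q^\nu$, and fix $0<r<1$ and $0<s<r^2/2$. Let $\zeta$ be given by Lemma \ref{l:loc} for $rQ\subset\subset Q$, and let $\tilde\zeta\in C_c^\infty(rQ;[0,1])$ equal $1$ on $r^2Q$. With $u^s(x)=0\vee(x\cdot\nu/s)\wedge1$, define on $Q+\R\nu$
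\begin{equation}\label{per}
\tilde w_i:=\zeta w_i,\qquad U_i:=\tilde\zeta u_i+(1-\tilde\zeta)u^s .
\end{equation}
Then $|\nabla U_i|\le\tilde\zeta|\nabla u_i|+b_i$, where $b_i=|\nabla\tilde\zeta||u_i-u^s|+(1-\tilde\zeta)|\nabla u^s|$. The functions $b_i$ are bounded uniformly in $i$, and $\limsup_i\int_Qb_i\dx\le C_rs+1-r^{2n-2}$. Since $\int_Q|1-w_i||\nabla u_i|\dx\le d_i^{1/2}$ and $\tilde w_i\to0$ in $L^2$, we get
\begin{equation}\label{err}
\limsup_{i\to\infty}\int_Q|1-\tilde w_i||\nabla U_i|\dx\le C_rs+1-r^{2n-2}.
\end{equation}
The functions $\tilde w_i(\sigma_i\,\cdot)$ and $U_i(\sigma_i\,\cdot)$ extend periodically to a cell with $T=1/\sigma_i$. For them Theorem \ref{t:holes} reads
$$
\varphi(\nu)\le(1+\delta)\,\GG_{\sigma_i}(\tilde w_i,\R^n)+C_\delta\int_Q|1-\tilde w_i||\nabla U_i|\dx .
$$
We use Lemma \ref{l:loc} and \eqref{err}, and let $i\to\infty$, $s\to0$, $r\to1$, $\delta\to0$, in this order.
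\end{proof}

\subsection{The upper bound}
We say that $w\in C_c^\infty(X)$ is \emph{admissible} for $(\eta_\e)$ if there are Lipschitz transitions $U_\e$, with $R$ independent of $\e$, such that
\begin{equation}\label{omega}
\omega_\e:=\big\langle\big((1-w)^2+\eta_\e\big)|\nabla U_\e|^2\big\rangle
\end{equation}
satisfies $\omega_\e\ll\e$.

\begin{proposition}\label{p:upper}
Let $\psi\colon\mathbb S^{n-1}\to[0,\infty)$ be even and upper semicontinuous. Assume that for all $\nu$ and $\delta>0$ there is an admissible $w$, on a cell with axis $\nu$, with $g(w)\le\psi(\nu)+\delta$. Then for every $u\in GSBV^2(\O)$ there are $(u_\e,v_\e)\to(u,1)$ such that
$$
1-v_\e\in C_c^\infty(\O),\qquad\limsup_{\e\to0}\F_\e(u_\e,v_\e)\le\MS_\psi(u,1).
$$
If $u\in L^2(\O)$, we may also require $u_\e\to u$ in $L^2(\O)$.
\end{proposition}

\begin{proof}
By truncation, Lemma \ref{l:dens} and a diagonal argument, it suffices to treat a polyhedral pair $(u,S)$, with $S$ in place of $S_u$ and with an arbitrarily small error.

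Triangulate $S$ into $(n-1)$-simplices $S^h$ with normals $\nu_h$, pick $x_h\in S^h$, and let $Z$ be the $(n-2)$-skeleton. For each $h$ let $w_h$ and $U_{h,\e}$ be as in the hypothesis, with axis $\nu_h$. We may assume that $w_h$ and $\nabla U_{h,\e}$ are supported in $\{|x\cdot\nu_h|<R\}$. Let $\omega_\e$ be the largest of the corresponding quantities \eqref{omega}. Consider the prisms
$$
N^h=\{y+t\nu_h\colon y\in S^h,\ |t|\le R\e\}.
$$
There is $\Lambda>2R$, independent of $\e$, such that they are pairwise disjoint outside $Z_{\Lambda\e}$. Their lateral faces lie in $Z_{\Lambda\e}$, and $|Z_{5\Lambda\e}|\le C\e^2$. For $j=1,2$ take smooth functions $0\le\vartheta_j\le1$ which vanish on $Z_{(j+2)\Lambda\e}$, equal $1$ outside $Z_{(j+3)\Lambda\e}$, and satisfy $|\nabla^a\vartheta_j|\le C\e^{-a}$ for $a\le k$.

Outside $Z_{2\Lambda\e}$ define $\tilde u:=u$ off the prisms and, for $x=y+t\nu_h\in N^h$,
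$$
\tilde u(x):=U_{h,\e}\Big(\frac{x-x_h}\e\Big)\,u(y+|t|\nu_h)+\Big(1-U_{h,\e}\Big(\frac{x-x_h}\e\Big)\Big)\,u(y-|t|\nu_h).
$$
The normal segment of $N^h$ through such an $x$ meets $S$ only at $y$, so $\tilde u$ is locally Lipschitz. Set
$$
u_\e:=\vartheta_1\tilde u,\qquad v_\e(x):=\vartheta_2(x)\Big(1-\sum_h\chi_{N^h}(x)\,w_h\Big(\frac{x-x_h}\e\Big)\Big).
$$
For small $\e$ we have $u_\e\in W^{1,2}(\O)$ and $1-v_\e\in C_c^\infty(\O)$, and $(u_\e,v_\e)\to(u,1)$ in $L^2\times L^2$.

The set $Z_{5\Lambda\e}$ contributes $O(\e)$ to $\GG_\e(1-v_\e,\O)$. By periodicity, the contribution of $N^h$ tends to $g(w_h)\HH^{n-1}(S^h)$. In the bulk term we have $v_\e\nabla\vartheta_1=0$ and $\eta_\e\int|\nabla\vartheta_1|^2\dx\le C\eta_\e$. Furthermore
$$
\int_{N^h\setminus Z_{2\Lambda\e}}(v_\e^2+\eta_\e)|\nabla\tilde u|^2\dx\le C\e\|\nabla u\|_\infty^2+C\|u\|_\infty^2\,\frac{\omega_\e}\e .
$$
Altogether, with $C$ independent of $u$,
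\begin{equation}\label{glue}
\limsup_{\e\to0}\F_\e(u_\e,v_\e)\le\alpha\int_\O|\nabla u|^2\dx+\sum_hg(w_h)\HH^{n-1}(S^h)+C\|u\|_\infty^2\limsup_{\e\to0}\frac{\omega_\e}\e .
\end{equation}
So far we have not used that $\omega_\e\ll\e$. Under this condition the last term vanishes.
\end{proof}

\subsection{The $\Gamma$-convergence result}

\begin{theorem}\label{t:general}
Let $P$ satisfy \eqref{ell} and let $0\le\eta_\e\ll\e^2$. Then $(\F_\e)$ $\Gamma$-converges to $\MS_\varphi$, with $\varphi$ as in \eqref{phi}. If $P$ is isotropic, then $\varphi$ is a positive constant.
\end{theorem}

\begin{proof}
\textit{Step 1: liminf-inequality}. This follows from Propositions \ref{p:blow} and \ref{p:lower}.

\smallskip
\textit{Step 2: limsup-inequality}. Let $w$ be a barrier. Dividing it by a regular value $t<1$ close to $1$, we may assume that $0$ is a regular value of $v=1-w$. By Proposition \ref{p:upper} it suffices to show that such a $w$ is admissible.

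Let $E$ be the connected component of $\{v\ne0\}$ that contains the upper end of the cell. Since $w$ is a barrier, $E$ does not contain the lower end. Hence $U_\e=\chi_E\min\{|v|/s,1\}$ is a Lipschitz transition for $0<s<1$. For small $s$ we have $\langle\chi_{\{|v|<s\}}\rangle\le Cs$, so $\omega_\e\le C(s^2+\eta_\e)/s$. The choice $s=\sqrt{\eta_\e}+\e^2$ gives $\omega_\e\le Cs\ll\e$.
\end{proof}

\begin{remark}
All recovery sequences in this paper come from Proposition \ref{p:upper}. So the $\Gamma$-limits are unchanged if $1-v$ is restricted to any class containing $C_c^\infty(\O)$. This includes the boundary conditions of \cite{BEZ}.
\end{remark}

\subsection{Convergence of minimization problems}

\begin{theorem}
Let $\MS_\psi$ be the $\Gamma$-limit of $(\F_\e)$ provided by Theorem \ref{t:general}, \ref{t:monotone}(i), or \ref{t:second}. Let $u_0\in L^2(\O)$ and $\lambda>0$. Then
$$
\inf\Big\{\F_\e(u,v)+\lambda\int_\O|u-u_0|^2\dx\Big\}\ \longrightarrow\ \min\Big\{\MS_\psi(u,1)+\lambda\int_\O|u-u_0|^2\dx\Big\}.
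$$
Every sequence that attains the infima up to $o(1)$ has a subsequence converging in $L^1(\O)\times L^1(\O)$ to a pair $(u,1)$, where $u$ solves the limit problem.
\end{theorem}

\begin{proof}
Along such a sequence the energies are bounded and $u_\e$ is bounded in $L^2$. The convergence in measure given by Lemma \ref{l:comp} therefore holds in $L^1$. The fidelity term is lower semicontinuous in $L^1$, and it converges along the recovery sequences of Proposition \ref{p:upper}. The claim now follows from the liminf and limsup inequalities.
\end{proof}

\section{The monotone isotropic model}

\noindent We now let $\eta_\e\ll\e$ be arbitrary. For $1\le l\le L$, we say that $(\eta_\e)$ is \emph{in regime $l$} if
$$
\e^{\gamma_{l-1}}\ll\eta_\e\ll\e^{\gamma_l},
$$
where the first condition is omitted for $l=1$. If $k\le2$, every $\eta_\e\ll\e$ is in regime $1$.

\begin{theorem}\label{t:monotone}
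Let $P$ be isotropic, with $p$ nondecreasing on $[0,\infty)$, and let $0\le\eta_\e\ll\e$.
\begin{itemize}
\item[(i)] If $(\eta_\e)$ is in regime $l$, then $(\F_\e)$ $\Gamma$-converges to $\MS_{\mm_l}$.
\item[(ii)] If $(\F_\e)$ $\Gamma$-converges to $\MS_\beta$ for a constant $\beta\ge0$, then $(\eta_\e)$ is in one of the regimes $1,\dots,L$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: liminf-inequality}. We claim that a blow-up sequence has energy $\mathcal E\ge\mm_l$ whenever
\begin{equation}\label{cond}
l=1\qquad\text{or}\qquad\sigma_id_i\ll\eta_{\e_i}^{1/\gamma_{l-1}} .
\end{equation}
In regime $l$ every blow-up sequence satisfies \eqref{cond}, so the claim and Proposition \ref{p:blow} give the liminf-inequality.

Fix $r<1$ and let $\tilde w_i$ be as in \eqref{per}. For $y\in Q':=rQ^\nu\cap\nu^\perp$ set $W_{i,y}(t)=\tilde w_i(y+\sigma_it\nu)$ and
$$
e_i(y)=\frac1{d_i}\int_{-r/2}^{r/2}\Big[\big((1-w_i)^2+\eta_{\e_i}\big)|\partial_\nu u_i|^2\Big](y+t\nu)\,dt ,
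$$
so that $\int_{Q'}e_i\,dy\le1$. Since $p(|\xi|)\ge p(\xi\cdot\nu)$, Plancherel's theorem gives $\GG_{\sigma_i}(\tilde w_i,\R^n)\ge\int_{Q'}I(W_{i,y})\,dy$. By Lemma \ref{l:loc} and Fatou's lemma, for every $\delta>0$,
\begin{equation}\label{fatou}
\int_{Q'}\liminf_{i\to\infty}\big(I(W_{i,y})+\delta e_i(y)\big)\,dy\le\mathcal E+\delta .
\end{equation}
Having passed to a subsequence, we may assume that $u_i(y+t\nu)\to\chi_{\{t>0\}}$ in $L^1(-r/2,r/2)$ for a.e.\ $y$. Fix such a $y$ at which the integrand in \eqref{fatou} is finite, and a subsequence realizing the lower limit. Along it $W_{i,y}$ is bounded in $W^{k,2}(\R)$ and $e_i(y)$ is bounded. Let $R_i$ be as in Lemma \ref{l:1d}, for $W_{i,y}$ and $\eta_{\e_i}$. For large $i$, if $R_i<\infty$, the Cauchy-Schwarz inequality yields
$$
\frac14\le\Big(\int_{-r/2}^{r/2}|\partial_\nu u_i(y+t\nu)|\,dt\Big)^2\le d_i\,e_i(y)\,(4+\sigma_iR_i).
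$$
Since $d_i\to0$, in all cases $R_i\ge c/(\sigma_id_i)$. By \eqref{cond} and Lemma \ref{l:1d}, the integrand in \eqref{fatou} is at least $\mm_l$. Thus $r^{n-1}\mm_l\le\mathcal E+\delta$, which proves the claim.

\smallskip
\textit{Step 2: limsup-inequality}. We apply Proposition \ref{p:upper} to functions $w(x)=W(x\cdot\nu)$, for which $g(w)=I(W)$.

Let $l=L$. The minimizer in \eqref{ml} is even, so all its derivatives of orders $1,\dots,k-1$ vanish at $0$. It is therefore a limit in $W^{k,2}(\R)$ of functions $W\in C_c^\infty(\R)$ equal to $1$ near $0$. A fixed transition that varies only where $w=1$ gives $\omega_\e\le C\eta_\e\ll\e$.

Let $l<L$. The minimizer is a limit of even functions $W\in C_c^\infty(\R)$ that satisfy the same finitely many linear constraints. For these, $|1-W(t)|\le Ct^{2l}$. Take $U_\e=0\vee(x\cdot\nu/s)\wedge1$ with $s=\eta_\e^{1/(4l)}+\e$. Then
\begin{equation}\label{om}
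\omega_\e\le C\,\frac{s^{4l}+\eta_\e}{s}\le C\big(\eta_\e^{1/\gamma_l}+\e^{4l-1}\big),
\end{equation}
which is $o(\e)$ in regime $l$. This proves (i).

\smallskip
\textit{Step 3: the thresholds}. Assume that $(\F_\e)$ $\Gamma$-converges to $\MS_\beta$. Suppose that, for some $l<L$ and along a subsequence, $\eta_\e/\e^{\gamma_l}$ has a limit in $(0,\infty)$. We work along this subsequence and test with $u=\lambda\chi_E$, where $E\subset\subset\O$ is a cube and $\lambda>0$.

Now \eqref{om} gives $\omega_\e=O(\e)$. So \eqref{glue} yields $\beta\le\mm_l+\delta+C_\delta\lambda^2$ for every $\delta>0$. Letting $\lambda\to0$ and then $\delta\to0$, we get $\beta\le\mm_l$.

Next take a recovery sequence for $\lambda\chi_E$. In the notation of the proof of Proposition \ref{p:blow}, the mean of $\mu_J+\alpha\mu_J'$ over $\partial E$ is at most $\beta$. By \eqref{blow} there is a blow-up sequence, with axis normal to a face of $E$, which has energy at most $\beta$ and satisfies $\sigma_id_i\le(1+\beta/\alpha)\lambda^{-2}\e_i$. A diagonal argument as $\lambda\to\infty$ produces a blow-up sequence with energy at most $\beta$ and $\sigma_id_i\ll\e_i$. It satisfies \eqref{cond} with $l+1$ in place of $l$. Hence $\beta\ge\mm_{l+1}>\mm_l$, a contradiction.

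It follows that every subsequence of $(\eta_\e)$ has a further subsequence in some regime $l$. By (i) we have $\mm_l=\beta$, and this determines $l$. So the whole sequence is in that regime.
\end{proof}

\section{The second-order isotropic model}

\noindent In this section $k=2$ and $P$ is isotropic, with
$$
p(s)=1+2qs^2+s^4=(1-s^2)^2+\kappa^2s^2,\qquad q>-1,\quad\kappa:=\sqrt{2+2q}.
$$
For $|q|<1$, one such penalization is $\e^{-1}w^2-2q\e\,w\Delta w+\e^3|\Delta w|^2$, where $w=1-v$. Since $\int_\R ds/p=\pi/\kappa$, we have $\mm_1=2\kappa$. On every cell
\begin{equation}\label{gq}
g(w)=\big\langle(\Delta w+w)^2+\kappa^2|\nabla w|^2\big\rangle .
\end{equation}
Let $\varphi_q$ denote the constant \eqref{phi}. Theorem \ref{t:monotone} applies only when $q\ge0$.

\begin{theorem}\label{t:second}
Let $q>-1$.
\begin{itemize}
\item[(i)] If $\e^2\ll\eta_\e\ll\e$, then $(\F_\e)$ $\Gamma$-converges to $\MS_{2\kappa}$.
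\item[(ii)] If $0\le\eta_\e\ll\e^2$, then $(\F_\e)$ $\Gamma$-converges to $\MS_{\varphi_q}$. We have $\varphi_q=2\kappa$ for $q\ge0$, but $\varphi_q/\kappa\to0$ as $q\to-1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \rm(i)]
Step 2 of the proof of Theorem \ref{t:monotone} does not use the monotonicity of $p$, so it gives the limsup-inequality.

\smallskip
\textit{Step 1: a calibration}. Let $w$ and $U$ be as in Theorem \ref{t:holes}, and put $d=|1-w|+|\nabla w|$. We claim that for every $N\ge1$
\begin{equation}\label{calib}
2\kappa\le(1+C/N)\,g(w)+6\kappa e^N\langle d\,|\nabla U|\rangle ,
\end{equation}
with $C$ depending only on $q$ and $n$. We may assume that $w$ and $U$ are smooth. Consider the vector field
$$
F:=2\,\partial_\nu w\,\nabla w+(w^2-1-|\nabla w|^2)\,\nu,\qquad\operatorname{div}F=2(\Delta w+w)\,\partial_\nu w .
$$
By \eqref{gq}, $\kappa\langle|\operatorname{div}F|\rangle\le g(w)$. Also $\langle|\nabla F|\rangle\le Cg(w)$. Finally $|F|\le|\nabla w|^2+|w^2-1|\le2d+d^2$, so $\min\{|F|,1\}\le3d$.

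Let $\chi(t)=\min\{1,(1-N^{-1}\log t)^+\}$, with $\chi(0)=1$. Then $t\chi(t)\le e^N\min\{t,1\}$ and $t|\chi'(t)|\le1/N$. Put $\tilde U=(2U-1)\chi(|F|)$. The field $\tilde UF$ equals $-\nu$ near the upper end of the cell and $\nu$ near the lower end. By the divergence theorem,
$$
2=-\langle\operatorname{div}(\tilde UF)\rangle\le\langle|\operatorname{div}F|\rangle+6e^N\langle d\,|\nabla U|\rangle+\frac1N\langle|\nabla F|\rangle ,
$$
and \eqref{calib} follows.

\smallskip
\textit{Step 2: liminf-inequality}. We repeat the proof of Proposition \ref{p:lower}, with \eqref{calib} in place of Theorem \ref{t:holes}. It shows that every blow-up sequence has energy at least $2\kappa$, provided that, for fixed $r$ and $s$,
\begin{equation}\label{grad}
\sigma_i\int_Q|\nabla\tilde w_i||\nabla U_i|\dx\to0 .
\end{equation}
Recall that $|\nabla U_i|\le\tilde\zeta|\nabla u_i|+b_i$ with $b_i$ bounded. The term with $b_i$ tends to zero, because $\sigma_i\|\nabla\tilde w_i\|_{L^2}\le C\sigma_i^{1/2}$ by \eqref{equiv}.

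For the other term, write $v=1-\tilde w_i$ and $\eta=\eta_{\e_i}$, and let $A(z)=\int_1^z(t^2+\eta)^{-1}dt$. Distinguishing $z\ge1/2$ and $z<1/2$, we see that $|A(z)|\le C\eta^{-1/2}|z-1|$. Hence, by \eqref{equiv},
$$
\sigma_i^2\int_{\R^n}\frac{|\nabla v|^2}{v^2+\eta}\dx=-\sigma_i^2\int_{\R^n}A(v)\Delta v\dx\le\frac{C\sigma_i^2}{\sqrt\eta}\,\|\tilde w_i\|_{L^2}\|\Delta\tilde w_i\|_{L^2}\le\frac{C\sigma_i}{\sqrt\eta}.
$$
The Cauchy-Schwarz inequality now gives
$$
\Big(\sigma_i\int_{rQ}|\nabla\tilde w_i||\nabla u_i|\dx\Big)^2\le\frac{C\sigma_id_i}{\sqrt{\eta_{\e_i}}}\le\frac{C\e_i}{\sqrt{\eta_{\e_i}}}\to0 .
$$
This proves \eqref{grad}, and Proposition \ref{p:blow} completes the proof.
\end{proof}

\begin{proof}[Proof of \rm(ii)]
By Theorems \ref{t:general} and \ref{t:monotone}, only the behaviour as $\kappa\to0$ remains. It suffices to construct barriers in the plane, with coordinates $(x,y)$ and $\nu=(0,1)$, since they can be extended constantly in the other variables. We use vertical stripes, which cost little, and join consecutive crests through the rare peaks of a wave with small mean square.

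\smallskip
\textit{Step 1: the wave}. Fix an integer $M\ge1$. For $1\le i\le M$ and $j=0,1,2$ let
$$
(a_{ij},b_{ij})=\big(\cos(\theta_i+\tfrac{2\pi j}3),\ \sin(\theta_i+\tfrac{2\pi j}3)\big).
$$
For almost every $(\theta_1,\dots,\theta_M)$, the $3M$ numbers $|a_{ij}|$ are distinct and nonzero, and the $2M$ numbers $b_{i0},b_{i1}$ are rationally independent. Fix such angles and set
$$
h(x,y):=\frac1{3M}\sum_{i,j}\cos(a_{ij}x+b_{ij}y).
$$
Then $\Delta h+h=0$, and on every horizontal line both $h^2$ and $|\nabla h|^2$ have mean value $1/(6M)$. For each $i$ the three phases add up to zero, and
$$
3+2\big(\cos s+\cos t+\cos(s+t)\big)=|1+e^{\mathrm is}+e^{-\mathrm it}|^2\ge0 .
$$
So $h\ge-1/2$ everywhere. Since $\sum_ja_{ij}^2=3/2$, we also have $h(t,0)\ge1-t^2/4$. It follows that
\begin{equation}\label{bridge}
h(t,0)-\tfrac34\cos t\ge\tfrac1{40}\qquad\text{for }|t|\le\pi .
\end{equation}
Indeed, for $\sqrt6\le|t|\le\pi$ the left-hand side is at least $-\frac12-\frac34\cos\sqrt6$. This exceeds $\frac1{40}$ because $\sqrt6>3\pi/4$. On $[0,\sqrt6]$ the function $1-t^2/4-\frac34\cos t$ first increases and then decreases, and its values at the endpoints are $\frac14$ and $-\frac12-\frac34\cos\sqrt6$.

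\smallskip
\textit{Step 2: a separating curve}. Let $\Phi=h-\frac34\cos x$. On the vertical lines $x\in\pi+2\pi\Z$ we have $\Phi\ge\frac14$.

By Kronecker's theorem, the half-line $\{(b_{i0}y,b_{i1}y)_i\colon y\ge0\}$ is dense in the torus $(\R/2\pi\Z)^{2M}$. By compactness there is $Y$ with the following property: for every $x_0\in2\pi\Z$ there is $y_0\in[0,Y]$ such that all $3M$ phases $a_{ij}x_0+b_{ij}y_0$ are within $\frac1{200}$ of $2\pi\Z$. By \eqref{bridge}, $\Phi\ge\frac1{50}$ on the segment $[x_0-\pi,x_0+\pi]\times\{y_0\}$.

Joining these segments along the vertical lines, we get a polygonal curve $\mathcal C\subset\R\times[0,Y]$, running from $x=-\infty$ to $x=+\infty$, on which $\Phi\ge\frac1{50}$.

\smallskip
\textit{Step 3: the energy}. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For $\kappa\le\min\{1,Y^{-2}\}$ set
$$
w:=50\Big(h(x,y)\,\chi(\kappa y)-\tfrac34\cos x\;\chi(\sqrt\kappa\,y)\Big).
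$$
Then $w\ge1$ on $\mathcal C$, and
$$
\tfrac1{50}(\Delta w+w)=2\kappa\,\partial_yh\;\chi'(\kappa y)+\kappa^2h\,\chi''(\kappa y)-\tfrac34\kappa\cos x\;\chi''(\sqrt\kappa\,y).
$$
Using the mean values from Step 1, we obtain, with $C$ depending only on $\chi$,
\begin{equation}\label{mean}
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_\R\big((\Delta w+w)^2+\kappa^2|\nabla w|^2\big)\,dy\dx\le C\Big(\frac\kappa M+\kappa^{3/2}\Big).
\end{equation}

It remains to make $w$ periodic. Let $\vartheta_T\in C_c^\infty((0,T);[0,1])$ equal $1$ on $[1,T-1]$, with derivatives bounded independently of $T$. Extend $w_T=\vartheta_T(x)w+(1-\vartheta_T(x))\chi(\kappa y)$ from $0\le x\le T$ by periodicity. Then $w_T\ge1$ on $\mathcal C\cap\{0\le x\le T\}$ and on $\{0,T\}\times[0,Y]$. These sets contain a closed curve winding around the cell, so $w_T$ is a barrier.

As $T\to\infty$ the modification is negligible in \eqref{mean}. By \eqref{gq} we get $\varphi_q\le C(\kappa/M+\kappa^{3/2})$. Thus $\limsup_{\kappa\to0}\varphi_q/\kappa\le C/M$, and $M$ is arbitrary.
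\end{proof}

\end{document}
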